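\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Optimal rate of convergence of planar $p$-harmonic functions as $p\to\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact order of the uniform distance between planar $p$-harmonic functions and their $\infty$-harmonic limit. In every bounded open set and for every Lipschitz boundary datum, this distance is $O(p^{-1}\log\log p)$. An explicit family of solutions shows that this is the worst-case order in every such set. The previously published rate was $O(p^{-1/4})$, and $O(p^{-1})$ had been suggested as the optimal one. The proof estimates the Laplacian of the solution against the Green function of the linearised equation, by adapting an entropy argument from the theory of vanishing viscosity. The main new point is to measure this entropy relative to an explicit kernel in the hodograph plane.
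\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a non-empty bounded open set, and let $g:\R^2\to\R$ be Lipschitz-continuous. For $p>2$, the minimiser $u_p$ of $\int_\Omega|\nabla u|^p$ over $g+W^{1,p}_0(\Omega)$ solves
\begin{equation}\label{eq:p}
\nabla\cdot\big(|\nabla u_p|^{p-2}\nabla u_p\big)=0\ \text{ in }\Omega,\qquad u_p=g\ \text{ on }\partial\Omega .
\end{equation}
By \cite{BDM,Jen}, see also \cite{Lin}, $u_p$ converges uniformly as $p\to\infty$ to the unique viscosity solution of
\begin{equation}\label{eq:inf}
\Delta_\infty u_\infty:=\nabla u_\infty\cdot\nabla^2u_\infty\nabla u_\infty=0\ \text{ in }\Omega,\qquad u_\infty=g\ \text{ on }\partial\Omega .
\end{equation}
No regularity of $\partial\Omega$ is needed. Bungert asked how fast this convergence is, and proved the following estimate, which holds in every dimension.

\begin{theorem}[Sub-optimal rate, \cite{Bun}]\label{thm:old}
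As $p\to\infty$, $\|u_p-u_\infty\|_{L^\infty(\Omega)}=O(p^{-1/4})$. The rate is $O(p^{-1/2})$ if $|\nabla u_\infty|$ is bounded away from zero.
\end{theorem}

Radial solutions converge at the rate $p^{-1}$. It is suggested in \cite{Bun} that this might be the general rate, at least when the gradient does not vanish. Our main result answers the question in the plane.

\begin{theorem}[Optimal rate]\label{thm:main}
There are universal constants $c,C>0$ with the following properties.
\begin{enumerate}[(i)]
\item For every $\Omega$, every $g$ and every $p\ge16$,
\[
\|u_p-u_\infty\|_{L^\infty(\Omega)}\le C\,\mathrm{Lip}(g)\,\mathrm{diam}(\Omega)\,\frac{\log\log p}{p}.
\]
\item If $\Omega$ contains a disc of radius $r_*$, then for every large enough $p$ there is a $1$-Lipschitz datum $g$ for which $|\nabla u_\infty|\ge1/2$ and
\[
\|u_p-u_\infty\|_{L^\infty(\Omega)}\ge c\,r_*\,\frac{\log\log p}{p}.
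\]
\end{enumerate}
\end{theorem}

Part (i) is proved in Section \ref{sec:upper}. Its core is the relative entropy estimate of Proposition \ref{pro:key}, combined with a cancellation found in Proposition \ref{pro:lap}. Part (ii) is proved in Section \ref{sec:example}. The datum in (ii) depends on $p$, but Remark \ref{rem:fixed} gives a single pair $(\Omega,g)$ whose error is of order $p^{-1}\log\log p$ for all large $p$.

\subsection{A brief history}

Equation \eqref{eq:inf} was derived by Aronsson \cite{Aro67}, as the formal limit of \eqref{eq:p}, to describe optimal Lipschitz extensions. Its solutions need not be $C^2$, as shown by the singular solutions of \cite{Aro84,Aro86}, and this prevents a direct expansion in powers of $1/p$. In the plane they are $C^{1,\alpha}$ \cite{Sav,ESav}, and their fine structure is studied in \cite{Xu} through the inverse mean curvature flow. We use none of this regularity theory.

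Theorem \ref{thm:old} is obtained by comparison with fundamental solutions, and we know of no better published rate for \eqref{eq:p}. For the torsion problem, whose limit is the distance function, rates are proved in \cite{BBM}.

Several of our tools come from earlier work. The adjoint method of Evans \cite{Eva} was applied to the $\infty$-Laplacian by Evans and Smart \cite{ESma}. The sign and the divergence structure of the Hessian determinant are the basis of the planar Sobolev estimates of Koch, Zhang and Zhou \cite{KZZ}. The equations satisfied by the modulus and the argument of a planar $p$-harmonic gradient are classical, see \cite{Ale,Man}. Our example is built by the hodograph method, in the spirit of \cite{Aro84,Aro86}; solutions of that kind were proposed in \cite{Bun} as a source of lower bounds.

\subsection{Stochastic interpretation}\label{ssec:sto}

We will write the derivative of the solution with respect to $1/(p-2)$ as the mean of a running cost along a diffusion. The following standard facts will be used throughout.

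Assume that $\Omega$ is smooth. Let $\cL$ be a uniformly elliptic operator with smooth coefficients on $\overline\Omega$ and no zero-order term, and let $X$ be the diffusion it generates. For an open set $D\subset\Omega$, let $\tau_D$ be the exit time from $D$. The Green function $G_D(x,\cdot)$ is the occupation density up to $\tau_D$ of the process started at $x$, and we extend it by zero. It belongs to $W^{1,1}_0(D)$, it solves $-\cL^*G_D(x,\cdot)=\delta_x$ in $D$, and for smooth $h$ it satisfies Dynkin's formula
\begin{equation}\label{eq:dynkin}
\int G_D(x,\cdot)\,\cL h=\E_x\big[h(X_{\tau_D})\big]-h(x).
\end{equation}
We call \emph{potential} any function $m=\int G_D(x,\cdot)\,\mu(\mathrm{d}x)$, where $D\subset\Omega$ is open and $\mu$ is a non-negative measure on $D$ of mass at most $1$. If $x\in D'\subset D$, the strong Markov property shows that $G_D(x,\cdot)-G_{D'}(x,\cdot)$ is a potential, whose measure has mass $\mathbb{P}_x(\tau_{D'}<\tau_D)$.

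\subsection{Comparison with vanishing viscosity}

With $\eps=1/(p-2)$, equation \eqref{eq:p} reads $|\nabla u|^{-2}\Delta_\infty u+\eps\Delta u=0$. The limit $p\to\infty$ is therefore a vanishing viscosity limit.

For uniformly convex Hamilton--Jacobi equations, Chaintron and Daudin \cite{CD} and Cirant and Goffi \cite{CG} improved the classical rate $\sqrt\eps$ to $\eps|\log\eps|$. Our starting point is the idea of \cite{CD}: the error is the integral of a Laplacian against a solution of the adjoint equation, and the entropy balance of that equation controls this integral.

Here the limit equation is of second order and there is no semiconcavity. The required one-sided information comes instead from the inequality $\det\nabla^2u\le0$. Another difference is that the entropy relative to the Lebesgue measure does not give the optimal rate.

\subsection{Extensions and open questions}

\begin{itemize}
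\item We do not treat dimensions $d\ge3$. There the drift of the linearised operator has a divergence of no definite sign, and the proof of Proposition \ref{pro:ent} fails.
\item The set in Remark \ref{rem:fixed} is irregular. We do not know whether the factor $\log\log p$ can be removed for a fixed smooth datum in a fixed smooth domain.
\item It would be interesting to know whether the worst-case error, multiplied by $p/\log\log p$, has a limit.
\end{itemize}

\section{Arbitrary planar domains}\label{sec:upper}

We first work with a regularised problem. The letters $c,C$ denote universal constants, and the constants implied by $O(\cdot)$ are universal too.

\begin{assumption}\label{ass}
The set $\Omega$ is smooth and contained in the unit disc. The function $g$ is smooth and $1$-Lipschitz, with $g(0)=0$. The number $\eps=1/(p-2)$ is smaller than a universal constant, and $0<\eta\le\eps$.
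\end{assumption}

We set
\[
N:=\log(1/\eps),\qquad \Lambda:=32\log N,\qquad \sigma:=\sqrt{\eps(1+\eps)} .
\]
Fix a smooth convex function $\chi$ with $\chi(r)=1$ on $[0,3/4]$ and $\chi(r)=r$ on $[5/4,\infty)$. It satisfies $\max(1,r)\le\chi(r)\le\sqrt{1+r^2}$. Consider the problem
\begin{equation}\label{eq:reg}
\eps\Delta u+V\cdot\nabla^2u\,V=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega,\qquad V:=\frac{\nabla u}{\eta\,\chi(|\nabla u|/\eta)} .
\end{equation}
This equation is uniformly elliptic, and its coefficients are smooth functions of $\nabla u$ alone. It thus has a unique solution $u=u^{\eps,\eta}\in C^\infty(\overline\Omega)$, see \cite[Chapters 10--15]{GT}. By the implicit function theorem, $u$ is a $C^1$ function of $\eps$ with values in $C^{2,\alpha}(\overline\Omega)$.

Equation \eqref{eq:reg} is the Euler--Lagrange equation of $\int F(|\nabla u|)$, where the convex increasing function $F$ is defined by $rF''/F'=1+|V|^2/\eps$ and $F(r)=r^p/p$ for $r\ge2\eta$. Since $|F(r)-r^p/p|\le(2\eta)^p$, the function $u$ minimises $\int|\nabla u|^p$ up to an error $2\pi p(2\eta)^p$. Together with the maximum principle, this gives
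\begin{equation}\label{eq:apriori}
|u|\le1,\qquad \int_\Omega|\nabla u|^p\le2\pi,\qquad u^{\eps,\eta}\to u_p\ \text{ uniformly as }\eta\to0 .
\end{equation}

Let $a:=\eps\,\mathrm{Id}+V\otimes V$, $K:=(V\cdot\nabla)V$ and $b:=K-(\nabla\cdot V)V$. As checked in Lemma \ref{lem:struct}, the linearisation of \eqref{eq:reg} at $u$ is
\[
\cL h:=a:\nabla^2h+2K\cdot\nabla h=\nabla\cdot(a\nabla h)+b\cdot\nabla h .
\]
Green functions and potentials refer to this operator. We also write
\[
\Gamma(h_1,h_2):=\nabla h_1\cdot a\nabla h_2,\quad \Gamma(h):=\Gamma(h,h),\quad W:=\sqrt{\eta^2+|\nabla u|^2},\quad Q:=\Gamma(\partial_1u)+\Gamma(\partial_2u).
\]
Note that $|V|=1$ in a neighbourhood of $\{W\ge2\eta\}$.

\subsection{Proof outline}

The function $z:=\partial_\eps u$ vanishes on $\partial\Omega$ and solves $\cL z=-\Delta u$. By \eqref{eq:dynkin},
\begin{equation}\label{eq:z}
z(x_0)=I\big(G_\Omega(x_0,\cdot)\big),\qquad\text{where}\qquad I(m):=\int m\,\Delta u=-\int\nabla m\cdot\nabla u .
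\end{equation}
Our goal is the bound $|z(x_0)|\le C\Lambda$, which we then integrate in $\eps$.

By the Cauchy--Schwarz inequality, $I(m)$ is controlled by the square root of the Fisher information $\int\Gamma(m)/m$. The entropy balance bounds this information by the number of dyadic ranges over which the values of $m$ are spread. That number can be of order $N$, so this argument alone only gives $|z|\le C\sqrt N$.

Most of the spreading has an explicit cause. In suitable polar coordinates, $\nabla u(X)$ is a time-changed Brownian motion with constant drift. Let $\gamma$ be the Green function of that motion, composed with $\nabla u$. We show that only the values of $m/\gamma$ between $N^{-3}$ and $N^9$ matter. The Fisher information \emph{relative to $\gamma$} is therefore $O(\log N)$, and we may replace $\nabla m$ by $m\nabla\log\gamma$ in integrations by parts.

This replacement turns $I(m)$ into an integral $T$, for which a direct estimate again gives no better than $\sqrt N$. To conclude, we use the coordinate $y$ transverse to $\nabla u(x_0)$ and an auxiliary integral $S$. A second integration by parts gives $2T-S=O(\Lambda)$, whereas Dynkin's formula gives $4T-S=O(\Lambda)$. Hence $T=O(\Lambda)$.

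\subsection{Entropy of the Green function}

\begin{lemma}[Linearised operator]\label{lem:struct}
The linearisation of \eqref{eq:reg} is $\cL$, so that $\cL\,\partial_iu=0$. Moreover:
\begin{enumerate}[(i)]
\item $\det\nabla^2u<0$ wherever $\nabla^2u\ne0$, and $\nabla\cdot b\ge0$;
\item $|\nabla u\cdot\nabla h|\le W\,\Gamma(h)^{1/2}$ for every $h$, and
\[
W|K|\le\sqrt{2Q},\qquad \Gamma(W)\le2\eps Q,\qquad \cL(-1/W)\ge Q/(2W^3).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=\nabla^2u$ and $V=\nabla u/\omega$, so that $W/\sqrt2\le\omega\le W$. Since $0\le r\chi'\le\chi$, the differential $P$ of the map $\nabla u\mapsto V$ is symmetric, with eigenvalues in $[0,1/\omega]$. We have $DV=PH$ and $K=PHV$. The linearisation is $a:\nabla^2h+2HV\cdot P\nabla h$, which equals $\cL h$.

(i) The first claim holds because $a:H=0$ and $a$ is positive definite. In dimension two,
\[
\nabla\cdot b=\mathrm{Tr}\big[(DV)^2\big]-(\mathrm{Tr}\,DV)^2=-2\det P\,\det H\ge0 .
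\]

(ii) The first two bounds follow from $\nabla u=\omega V$ and $Q=\eps|H|^2+|HV|^2$. Next, $\nabla W=(\omega/W)HV$ and $V\cdot HV=-\eps\Delta u$, so that $\Gamma(W)\le\eps|HV|^2+2\eps^2|H|^2\le2\eps Q$. Finally $\cL(W^2)=2Q$, which gives $\cL(-1/W)=(Q-3\Gamma(W))/W^3$.
\end{proof}

\begin{proposition}[Entropy estimate]\label{pro:ent}
Every potential $m$ satisfies:
\begin{enumerate}[(i)]
\item $\int_{\{s<m<t\}}\Gamma(m)\le t-s$ for $0\le s<t$;
\item $\|m\|_{L^2}\le C/\eps$ and $\int mW^2\le C$;
\item $|I(m)|\le C+C\big(N\int mW^2\big)^{1/2}\le C\sqrt N$;
\item $|I(m)|\le C\sqrt{\log t}$ if $m\le t$ and $t\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\Phi(\lambda)=(\min(\lambda,t)-s)_+$ and $\Psi(\lambda)=\int_0^\lambda\tau\,\Phi'(\tau)\dd\tau\ge0$. Suppose first that $D$ and $\mu$ are smooth. Testing $-\nabla\cdot(a\nabla m-bm)=\mu$ against $\Phi(m)$ yields
\[
\int\Phi'(m)\Gamma(m)+\int\Psi(m)\,\nabla\cdot b=\int\Phi(m)\dd\mu\le t-s .
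\]
The second term is non-negative by Lemma \ref{lem:struct}. In general, we exhaust $D$ by smooth sets, mollify $\mu$, and use the weak lower semicontinuity of $\int\Gamma(\Phi(m))$ in $H^1_0(D)$.

(ii) Since $a\ge\eps\,\mathrm{Id}$, (i) and the Sobolev inequality give
\[
t^2|\{m\ge t\}|^{1/3}\le\|\min(m,t)\|_{L^6}^2\le Ct/\eps .
\]
Thus $|\{m\ge t\}|\le\min(\pi,C(\eps t)^{-3})$, which proves the first bound.

Let $h=u^2-\eta^2/W$, so that $|h|\le1$. By \eqref{eq:reg}, $\cL u=2K\cdot\nabla u$. Where $W\ge2\eta$, the vector $K$ is orthogonal to $\nabla u$, and so $\cL h\ge2\Gamma(u)\ge W^2$. Elsewhere, Lemma \ref{lem:struct} gives $\cL h\ge-6\sqrt Q+Q/(16\eta)\ge W^2-C\eta$. By \eqref{eq:dynkin} and $\eta\le\eps$, we get $\int mW^2\le2+C\eta\int m\le C$.

(iii)--(iv) By (i), $\int\beta(m)\Gamma(m)\le\int_0^\infty\beta$ for every Borel function $\beta\ge0$. Let $t\ge2$. We apply the Cauchy--Schwarz inequality to $W\Gamma(m)^{1/2}$ on each of the sets $\{m\le1\}$, $\{1<m\le t\}$ and $\{m>t\}$, and obtain
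\[
|I(m)|\le\|W\|_{L^2}+\Big(\log t\int mW^2\Big)^{1/2}+2t^{-1/8}\Big(\int_{\{m>t\}}m^{5/4}W^2\Big)^{1/2}.
\]
This proves (iv). By H\"older's inequality, (ii) and \eqref{eq:apriori}, the last integral is at most $C\eps^{-5/4}$. The choice $t=\eps^{-5}$ then proves (iii).
\end{proof}

The next lemma is a length--area argument. It shows that the Green function has moderate size wherever $W$ noticeably exceeds its value at the pole.

\begin{lemma}[Length--area bound]\label{lem:la}
Let $m=G_\Omega(x_0,\cdot)$ and $\delta\in(0,1]$. Let $R\ge2\eta$ be such that $R/10\le W(x_0)\le R$. Then $m\le C/\delta$ on $\{W\ge(1+\delta)R\}$.
\end{lemma}

\begin{proof}
Let $A=\{R<W<(1+\delta)R\}$. Applying \eqref{eq:dynkin} to $-1/W$ gives $\int_AmQ\le CR^2$. Let $\theta$ be the argument of $\nabla u$, which is locally defined in $A$. In $A$ we have $\Gamma(\theta)\le Q/|\nabla u|^2\le2Q/R^2$ and $\det a\ge\eps$. Hence, for every $h$,
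\begin{equation}\label{eq:jac}
|\nabla^\perp W\cdot\nabla h|^2\le\Gamma(W)\Gamma(h)/\det a\le2Q\,\Gamma(h)\qquad\text{in }A .
\end{equation}

Assume that $m>\lambda>0$ at some point of $\{W\ge(1+\delta)R\}$. Since $\nabla\cdot b\ge0$, the operator $\cL^*$ obeys the maximum principle. The set $\{m>\lambda\}$ is therefore connected and contains $x_0$, so it meets $\{W=s\}$ for every $s\in(R,(1+\delta)R)$.

By Sard's theorem, almost every such $s$ is a regular value of $W$. Consider then a component of $\{W=s\}$ through a point where $m>\lambda$. Either $m$ falls to $\lambda/2$ along this curve, or the curve stays in the compact set $\{m\ge\lambda/2\}$ and is closed. In the second case, $\nabla^2u$ is invertible along the curve by Lemma \ref{lem:struct}(i), because $\nabla W\ne0$. Then $\nabla u$ immerses the curve into a circle, and $\theta$ varies by at least $2\pi$. In both cases,
\[
1\le\int_{\{W=s\}}\Big(\frac2\lambda\,\mathbf 1_{\{\lambda/2<m<\lambda\}}|\mathrm{d}m|+\mathbf 1_{\{m\ge\lambda/2\}}|\mathrm{d}\theta|\Big).
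\]
Set $E:=\int_{A\cap\{m\ge\lambda/2\}}Q\le CR^2/\lambda$. We integrate in $s$ and use the coarea formula, \eqref{eq:jac} and Proposition \ref{pro:ent}(i). This gives
\[
\delta R\le\frac2\lambda\sqrt{\lambda E}+\frac{2E}R\le\frac{CR}\lambda .\qedhere
\]
\end{proof}

\subsection{Relative entropy in the hodograph setting}\label{ssec:hodo}

In this subsection we fix $x_0\in\Omega$ such that $W(x_0)\ge10\eta$ and $r_0:=|\nabla u(x_0)|\le2$. After a rotation, $\nabla u(x_0)=r_0e_1$. On the set $U:=\{|\nabla u-r_0e_1|<r_0/2\}$ we have $|V|=1$. There we write $\nabla u=rV$ and $V=(\cos\theta,\sin\theta)$ with $|\theta|<\pi/2$, and we define
\[
\psi:=\frac1\eps\log\frac r{r_0},\qquad \phi:=\frac\theta\sigma,\qquad \zeta:=(\psi,\phi),\qquad \ell:=N+\psi,\qquad \kappa:=\frac{|\det\nabla^2u|}{\eps r^2}.
\]

\begin{lemma}[Hodograph identities]\label{lem:hodo}
In $U$, we have $\Delta u=-\nabla u\cdot\nabla\psi$ and
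\[
\Gamma(\psi)=\Gamma(\phi)=\kappa,\qquad \Gamma(\psi,\phi)=0,\qquad \nabla\cdot(a\nabla\phi)=0,\qquad |\det D\zeta|=\kappa/\sigma .
\]
For smooth $h$, $\cL[h(\zeta)]=\kappa\,(\Delta h+\partial_\psi h)(\zeta)$ and $\cL^*[h(\zeta)]=\kappa\,(\Delta h-\partial_\psi h)(\zeta)$.
\end{lemma}

\begin{proof}
The first identity is \eqref{eq:reg}. With $H=\nabla^2u$, the matrix $aH$ is traceless, so the Cayley--Hamilton theorem gives
\[
HaH=|\det H|\,\big(\eps\,V\otimes V+(1+\eps)\,V^\perp\otimes V^\perp\big).
\]
For a function $h$ of $\nabla u$, we have $\Gamma(h(\nabla u))=Dh\cdot HaH\,Dh$. Since $\cL\,\partial_iu=0$, we also have
\[
\cL[h(\nabla u)]=D^2h:HaH=|\det H|\Big(\eps\,h_{rr}+(1+\eps)\Big(\frac{h_r}r+\frac{h_{\theta\theta}}{r^2}\Big)\Big).
\]
Changing variables gives the formulae for $\Gamma$, $\cL$ and $\det D\zeta$.

Next, $\eps\nabla\psi=K+\eps(V\cdot\nabla\psi)V$, and \eqref{eq:reg} can be written $\nabla\cdot V=-(1+\eps)V\cdot\nabla\psi$. Hence $b=a\nabla\psi$. It follows that $\nabla\cdot(a\nabla[h(\zeta)])=\kappa\,\Delta h(\zeta)$, and in particular $\nabla\cdot b=0$. This gives the remaining formulae.
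\end{proof}

Let $D_1:=\{W<(1+1/N)W(x_0)\}$, and let $D_2$ be the component of
\[
D_1\cap U\cap\{\ell>N/2\}\cap\{\phi^2<\Lambda\ell\}
\]
that contains $x_0$. We write $m_i:=G_{D_i}(x_0,\cdot)$. Since $r^2\le(1+3/N)r_0^2$ in $D_1$,
\begin{equation}\label{eq:small}
\ell\le\frac3{N\eps},\qquad |\phi|\le\ell,\qquad \theta^2+\Big|\frac r{r_0}-1\Big|\le\frac{C\Lambda}N\qquad\text{in }D_2 .
\end{equation}
In particular, the constraint defining $U$ is never active on $\partial D_2$.

Let $\mathsf B$ be a planar Brownian motion. The process $\bar\zeta_s=se_1+\sqrt2\,\mathsf B_s$ has occupation density
\[
k(\zeta)=\frac1{2\pi}\,e^{\psi/2}K_0(|\zeta|/2),\qquad\text{with}\qquad k(\zeta)\le|\zeta|^{-1/2},\qquad \int_\R k(\psi,\phi)\dd\phi\le1 .
\]
Here $K_0$ is the modified Bessel function. For $t\ge1$, it is comparable to $t^{-1/2}e^{-t}$ and satisfies $K_0'(t)/K_0(t)=-1+O(1/t)$.

\begin{lemma}[Localisation]\label{lem:loc}
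We have $|z(x_0)-I(m_2)|\le C\sqrt\Lambda$ and
\begin{equation}\label{eq:occ}
\int m_2\le C,\qquad \int\frac{m_2\kappa}\ell\le N,\qquad \int\frac{m_2\kappa}{\ell^2}\le\frac2N,\qquad \int_{\{|\zeta|\le1\}}m_2\kappa\le C .
\end{equation}
Unless $u$ is affine in $D_2$, we also have $\sigma m_2\le k(\zeta)$ in $D_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hodo} and the time-change theorem for conformal martingales, we can write $\zeta(X_t)=\bar\zeta_{s(t)}$ for $t\le\tau_{D_2}$, where $s(t)=\int_0^t\kappa(X_{t'})\dd t'$. Hence
\begin{equation}\label{eq:dom}
\int m_2\,\kappa\,h(\zeta)\le\int_{\R^2}k\,h\qquad\text{for every Borel }h\ge0 .
\end{equation}
Together with \eqref{eq:small}, this gives the last three bounds in \eqref{eq:occ}. For the first one, $K=\sigma(V\cdot\nabla\phi)V^\perp$ implies $|K|^2\le\eps\kappa$. Therefore
\[
\cL\big(|x|^2+4\eps\psi\big)\ge2-4|K|+4|K|^2\ge1 .
\]
The function $|x|^2+4\eps\psi$ is bounded by $C$ in $D_2$, so \eqref{eq:dynkin} applies.

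Near a point where $\kappa>0$, the map $\zeta$ is a diffeomorphism with Jacobian $\kappa/\sigma$, and \eqref{eq:dom} gives $\sigma m_2\le k(\zeta)$. In $D_2$, the function $u$ is $p$-harmonic without critical points, hence analytic. If it is not affine, then $\{\kappa>0\}$ is dense in $D_2$ by Lemma \ref{lem:struct}(i), and the bound extends by continuity.

It remains to compare $z(x_0)$ with $I(m_2)$. By Lemma \ref{lem:la} with $R=W(x_0)$ and $\delta=1/N$, the potential $G_\Omega(x_0,\cdot)-m_1$ is at most $CN$ outside $D_1$. The maximum principle for $\cL^*$ gives the same bound in $D_1$. By Proposition \ref{pro:ent}(iv), $|z(x_0)-I(m_1)|\le C\sqrt\Lambda$.

If $\tau_{D_2}<\tau_{D_1}$, then $\bar\zeta$ hits $\{\ell=N/2\}\cup\{\phi^2=\Lambda\ell\}$ at a point where $\ell\le1/\eps$. Outside an event of probability $e^{-N/4}$, we have $\ell(\bar\zeta_s)>(N+s)/2$ for all $s$. The hit then forces $\phi(\bar\zeta_s)^2\ge\Lambda(N+s)/2$ for some $s\le2/\eps$. On each dyadic range of $N+s$, the Gaussian maximal inequality bounds the probability of this by $2e^{-\Lambda/16}=2N^{-2}$. There are at most $CN$ such ranges, so $\mathbb P(\tau_{D_2}<\tau_{D_1})\le C/N$. By Proposition \ref{pro:ent}(iii) and linearity, $|I(m_1-m_2)|\le C/\sqrt N$.
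\end{proof}

If $u$ is affine in $D_2$, then $I(m_2)=0$. We exclude this case until the end of the subsection.

We now introduce the rescaled transverse coordinate $y:=(x-x_0)\cdot e_2/\sigma$. Since $a=(1+\eps)V\otimes V+\eps V^\perp\otimes V^\perp$, we have in $D_2$
\begin{equation}\label{eq:y}
\begin{gathered}
\cL y=2\cos\theta\;V\cdot\nabla\phi,\qquad \Gamma(y)\le1+\phi^2\le2\Lambda\ell,\qquad |V\cdot\nabla\phi|\le\sqrt\kappa,\\
\Gamma(y,\phi)=(1+\eps)\,\frac{\sin\theta}\theta\,\phi\;V\cdot\nabla\phi+O(\sqrt\kappa).
\end{gathered}
\end{equation}

\begin{lemma}[Transverse displacement]\label{lem:hardy}
For every stopping time $\tau\le\tau_{D_2}$,
\[
\E_{x_0}\Big[\frac{y^2}\ell(X_\tau)\Big]\le C\Lambda,\qquad\text{and moreover}\qquad \int m_2\,\frac{\kappa y^2}{\ell^2}\le C\Lambda .
\]
\end{lemma}

\begin{proof}
Let $Y=\sqrt\kappa\,|y|/\ell$. By Lemma \ref{lem:hodo} and \eqref{eq:y},
\[
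\cL\Big(\frac{y^2}\ell\Big)=\frac{2y\,\cL y+2\Gamma(y)}\ell-\frac{4y\,\Gamma(y,\psi)}{\ell^2}-\Big(1-\frac2\ell\Big)Y^2\le5Y+4\Lambda-\frac34Y^2\le C\Lambda-\frac12Y^2 .
\]
We conclude by It\^o's formula, since $y(x_0)=0$ and $\E_{x_0}[\tau_{D_2}]=\int m_2\le C$.
\end{proof}

Our reference density is $\gamma:=k(\ell,\phi)/\sigma$. The shift from $\psi$ to $\ell$ moves the pole of $k$ away from $\zeta(\overline{D_2})$. Thus $\gamma$ is smooth and positive on $\overline{D_2}$, and $\cL^*\gamma=0$ by Lemma \ref{lem:hodo}. The asymptotics of $K_0$ and the bound $\phi^2<\Lambda\ell$ give
\begin{equation}\label{eq:gamma}
cN^{-8}\le\sigma\sqrt\ell\,\gamma\le1,\qquad \nabla\log\gamma=-\frac\phi{2\ell}\nabla\phi+O\Big(\frac\Lambda\ell\Big)\nabla\phi+O\Big(\frac\Lambda\ell\Big)\nabla\psi .
\end{equation}
Let $f:=m_2/\gamma$, $D_3:=\{f>N^{-3}\}$ and $D_4:=\{f>N^9\}$. Both sets contain $x_0$. Since $\cL^*\gamma=0$, their Green functions with pole $x_0$ are
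\[
m_3=(m_2-N^{-3}\gamma)_+,\qquad m_4=(m_2-N^9\gamma)_+ .
\]

\begin{proposition}[Key relative entropy estimate]\label{pro:key}
The function $m:=m_3-m_4$ satisfies $0\le m\le m_2$, and:
\begin{enumerate}[(i)]
\item $|I(m_2)-I(m)|\le C$;
\item for every bounded vector field $\Xi$ on $D_2$,
\[
\bigg|\int\Big(\nabla m+m\,\frac\phi{2\ell}\nabla\phi\Big)\cdot a\,\Xi\,\bigg|\le C\Big(\Lambda\int m_2\;\Xi\cdot a\,\Xi\Big)^{1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Consider first the potential $m_2-m_3=\min(m_2,N^{-3}\gamma)$. By Lemma \ref{lem:hardy}, the process visits $A:=\{y^2\ge N^2\ell\}$ before $\tau_{D_2}$ with probability at most $C\Lambda/N^2$. The strong Markov property and Proposition \ref{pro:ent}(ii) then give $\int_Am_2W^2\le C/N$.

In $D_2\setminus A$, we have $W\le3$, and \eqref{eq:gamma} gives
\[
\gamma\le\min\Big(\frac1\sigma,\frac N{|(x-x_0)\cdot e_2|}\Big).
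\]
The integral of the right-hand side over the unit disc is at most $CN^2$. Altogether $\int(m_2-m_3)W^2\le C/N$, and Proposition \ref{pro:ent}(iii) yields $|I(m_2-m_3)|\le C$.

We turn to $m_4$. Where $|\zeta|\ge1$, Lemma \ref{lem:loc} gives $\sigma m_2\le|\zeta|^{-1/2}\le\sqrt{(N+1)/\ell}$, so that $f<N^9$ by \eqref{eq:gamma}. Hence $D_4\subset\{|\zeta|\le1\}$. Since $|\Delta u|\le3\sqrt\kappa$ by Lemma \ref{lem:hodo}, the Cauchy--Schwarz inequality and \eqref{eq:occ} give $|I(m_4)|\le C$.

(ii) We have $a\nabla m_2-bm_2=\gamma\,a\nabla f+f\,\mathbf j$, where the field $\mathbf j:=a\nabla\gamma-b\gamma$ is smooth and divergence-free. Let $0<s<t$, and let $\Phi,\Psi$ be as in the proof of Proposition \ref{pro:ent}. The functions $\Phi(f)$ and $\Psi(f)$ belong to $H^1_0(D_2)$ and are constant near $x_0$. Testing the equation for $m_2$ against $\Phi(f)$ gives
\[
t-s=\int_{\{s<f<t\}}\gamma\,\Gamma(f)+\int\mathbf j\cdot\nabla\Psi(f)=\int_{\{s<f<t\}}\gamma\,\Gamma(f).
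\]
Now $\nabla m-m\nabla\log\gamma=\mathbf 1_{\{N^{-3}<f<N^9\}}\gamma\nabla f=:\Theta$, and the last identity yields
\[
\int\frac{\Theta\cdot a\,\Theta}{m_2}=\int_{\{N^{-3}<f<N^9\}}\frac{\gamma\,\Gamma(f)}f=\int_{N^{-3}}^{N^9}\frac{\mathrm{d}t}t\le\Lambda .
\]
The remainder terms in \eqref{eq:gamma} are controlled by $\int m_2\kappa\Lambda^2/\ell^2\le2\Lambda^2/N\le\Lambda$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{The upper bound}

\begin{proposition}[Integrated Laplacian]\label{pro:lap}
Under Assumption \ref{ass}, $|z(x_0)|\le C\Lambda$ at every point $x_0\in\Omega$ where $|\nabla u(x_0)|\le2$.
\end{proposition}

\begin{proof}
Suppose first that $W(x_0)<10\eta$, and let $D=\{W<20\eta\}$. Lemma \ref{lem:la} with $R=10\eta$ and $\delta=1$, together with the maximum principle, gives $G_\Omega(x_0,\cdot)-G_D(x_0,\cdot)\le C$. Moreover $\int G_D(x_0,\cdot)W^2\le C\eta^2/\eps\le C/N$. Proposition \ref{pro:ent}(iii)--(iv) then yields $|z(x_0)|\le C$.

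Otherwise we are in the setting of Section \ref{ssec:hodo}. By Lemma \ref{lem:loc} and Proposition \ref{pro:key}(i), it is enough to prove $|I(m)|\le C\Lambda$ for $m=m_3-m_4$. Set
\[
q:=\frac\phi\ell\,V\cdot\nabla\phi,\qquad T:=\int m\,q,\qquad S:=\int m\,\frac{\kappa\,y\,\phi}{\ell^2}.
\]
The Cauchy--Schwarz inequality, \eqref{eq:occ} and Lemma \ref{lem:hardy} give
\begin{equation}\label{eq:err}
\int m|q|\le C\sqrt{\Lambda N},\qquad \int m\,\frac{\Lambda\sqrt\kappa}\ell\le C,\qquad \int m\,\frac{\kappa|y\phi|}{\ell^3}\le C .
\end{equation}
By the first bound, multiplying $q$ by a factor $1+O(\Lambda/N)$ changes $T$ by $O(1)$ only. By \eqref{eq:small}, this applies to the factors $r/r_0$, $\cos\theta$ and $(1+\eps)\sin\theta/\theta$. We now derive three relations.

\emph{First relation.} Take $\Xi=\nabla u$ in Proposition \ref{pro:key}(ii). Since $a\nabla u=(1+\eps)\nabla u$ and $\int m_2W^2\le C$, we obtain
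\begin{equation}\label{eq:r1}
I(m)=\frac12\int m\,r\,q+O(\sqrt\Lambda)=\frac{r_0}2\,T+O(\sqrt\Lambda).
\end{equation}

\emph{Second relation.} Take $\Xi=(y/\ell)\nabla\phi$. By Lemma \ref{lem:hardy}, $\int m_2\,\Xi\cdot a\,\Xi\le C\Lambda$. By Lemma \ref{lem:hodo}, $\nabla\cdot(a\,\Xi)=\Gamma(y,\phi)/\ell$. An integration by parts in Proposition \ref{pro:key}(ii) thus gives $-\int m\,\Gamma(y,\phi)/\ell+S/2=O(\Lambda)$. In view of \eqref{eq:y} and \eqref{eq:err},
\begin{equation}\label{eq:r2}
2T-S=O(\Lambda).
\end{equation}

\emph{Third relation.} Let $h=y\phi/\ell$, so that $h^2\le\Lambda y^2/\ell$. By \eqref{eq:dynkin} and Lemma \ref{lem:hardy},
\[
\int m\,\cL h=\E_{x_0}\big[h(X_{\tau_{D_3}})\big]-\E_{x_0}\big[h(X_{\tau_{D_4}})\big]=O(\Lambda).
\]
On the other hand,
\[
\cL h=\frac\phi\ell\,\cL y+\frac{2\,\Gamma(y,\phi)}\ell-\frac{\kappa\,y\phi}{\ell^2}+\frac{2\kappa\,y\phi}{\ell^3}-\frac{2\phi\,\Gamma(y,\psi)}{\ell^2}.
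\]
By \eqref{eq:y} and \eqref{eq:err}, each of the first two terms contributes $2T+O(1)$ to $\int m\,\cL h$. The third contributes $-S$. The last term is $O(\Lambda\sqrt\kappa/\ell)$, so the last two contribute $O(1)$. Therefore
\begin{equation}\label{eq:r3}
4T-S=O(\Lambda).
\end{equation}

Subtracting \eqref{eq:r2} from \eqref{eq:r3} gives $T=O(\Lambda)$, and \eqref{eq:r1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
After translating and scaling, $\Omega$ lies in the unit disc, $\mathrm{Lip}(g)\le1$ and $g(0)=0$. Since $|u_p-u_\infty|\le2$, we may assume that $p$ is large. Let $p'>p$, $\eps_1=1/(p-2)$ and $\eps_2=1/(p'-2)$.

Suppose first that $\Omega$ and $g$ are smooth. Let $\eta\le\eps_2\le\eps\le\eps_1$, and extend $z$ by zero. By \eqref{eq:apriori}, the set $\{|\nabla u|>2\}$ has measure at most $2\pi\,2^{-1/\eps}$. On this set, $|z|\le C\sqrt N$ by Proposition \ref{pro:ent}(iii). For every disc $B$ of radius $\eps_1^2$, Proposition \ref{pro:lap} thus gives
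\[
\frac1{|B|}\int_B|z|\le C\Lambda+C\eps^{-4}\,2^{-1/\eps}\sqrt N\le C\log\log(1/\eps).
\]
We integrate this over $\eps\in[\eps_2,\eps_1]$. The difference $u^{\eps_1,\eta}-u^{\eps_2,\eta}$ is bounded in $W^{1,4}_0(\Omega)$ by \eqref{eq:apriori}, so its oscillation on $B$ is at most $C\eps_1$ by Morrey's inequality. Letting $\eta\to0$, we get
\begin{equation}\label{eq:pp}
\|u_p-u_{p'}\|_{L^\infty(\Omega)}\le C\eps_1\log\log(1/\eps_1).
\end{equation}

In general, take smooth open sets $\Omega_j\uparrow\Omega$ and mollifications $g_j$ of $g$, normalised by $g_j(0)=0$. The corresponding minimisers, extended by $g_j$, are bounded in $W^{1,p}$ of the unit disc. Any weak limit belongs to $g+W^{1,p}_0(\Omega)$, and its energy is at most that of $g+\varphi$ for every $\varphi\in C^\infty_c(\Omega)$. The limit is therefore $u_p$, and the convergence is uniform. The same holds for $p'$, so \eqref{eq:pp} persists. It remains to let $p'\to\infty$.
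\end{proof}

\section{An explicit solution and sharpness of the rate}\label{sec:example}

We construct an $\infty$-harmonic function whose streamlines branch off a straight ridge. At distance $s$ along a streamline, its Laplacian is at least of order $1/s$. The perturbation argument can be carried out over a length of order $\log p$, and integrating $1/s$ over this length produces the factor $\log\log p$.

Define
\[
J(\xi):=e^{\xi^2/2}\int_0^\xi e^{-\tau^2/2}\dd\tau,\qquad s(\xi):=\int_0^\xi J(\tau)\dd\tau .
\]
Then $J$ is odd, $s$ is even, $J'=1+\xi J$, and $\log s(\xi)\sim\xi^2/2$ at infinity. For $\xi\ge0$, the function $J'$ is increasing and $J'\ge\max(1,J)$. Integrating, we get
\begin{equation}\label{eq:J}
|\xi|\le|J|,\qquad s\le|J|,\qquad J^2\le2sJ' .
\end{equation}
For $0<\rho<1$ and $\xi\in\R$, set
\[
w:=\rho^2/2,\qquad \theta:=\rho\xi,\qquad \nu:=(\cos\theta,\sin\theta),\qquad \nu^\perp:=(-\sin\theta,\cos\theta),
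\]
\[
t:=s(\xi)-\log\rho,\qquad n:=\rho\,(J-\xi-t\xi),\qquad j:=e^{-w}\big((1-\rho^2)J+\rho^2(1+t)\xi\big).
\]
Our solution is parametrised by $\mathbf x:=e^{-w}(t\,\nu+n\,\nu^\perp)$.

\begin{lemma}[Explicit solution]\label{lem:ex}
Let $M$ be large, and define $\xi_1>0$ by $s(\xi_1)=10M$. Every point of $\mathcal R:=[M/2,2M]\times[-M/10,M/10]$ equals $\mathbf x(\rho,\xi)$ for a unique pair with $0<\rho\le1/\xi_1$ and $|\xi|\le\xi_1$, and $j=(1+O(\rho))J$ for such pairs. There is a function $u\in C^1(\mathcal R)$, $\infty$-harmonic in the interior, with $\nabla u=e^w\nu$. Off the axis $\{x_2=0\}$, it is smooth and
\begin{equation}\label{eq:hess}
\nabla^2u=e^w\,\frac\rho j\,(\nu\otimes\nu^\perp+\nu^\perp\otimes\nu)+\frac{J'+\rho^2t}{j^2}\;\nu^\perp\otimes\nu^\perp .
\end{equation}
\end{lemma}

\begin{proof}
In the variables $(w,\theta)$, we compute $t_\theta=n_w=J/\rho$, $t_w=-J'/\rho^2$ and $n_\theta=-t$. Hence
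\begin{equation}\label{eq:dx}
\mathbf x_\theta=\frac j\rho\,\nu,\qquad \mathbf x_w=-e^{-w}\Big(\frac{J'}{\rho^2}+t\Big)\nu+\frac j\rho\,\nu^\perp .
\end{equation}
In the given range of parameters we have $|\theta|\le1$, and \eqref{eq:J} yields $j=(1+O(\rho))J$.

For fixed $\rho$, the curve $\xi\in[0,\xi_1]\mapsto\mathbf x$ starts on the axis at abscissa $e^{-w}\log(1/\rho)$ and has velocity $j\nu$. It is therefore a graph over the axis, and it ends beyond $x_1=2M$. As $\rho$ increases to $1/\xi_1$, the starting abscissa decreases from $+\infty$ to $o(M)$.

Fix $x_1\in[M/2,2M]$. The height of the curve above $x_1$ starts from zero and increases strictly with $\rho$, because $\mathbf x_w\cdot\nu^\perp>0$. For $\rho=1/\xi_1$, we have $\theta\ge1/2$ as soon as $s\ge M/8$, so this height exceeds $M/10$. Using the symmetry $\xi\mapsto-\xi$, we obtain a continuous inverse of $\mathbf x$ on $\mathcal R$. It is smooth off the axis by \eqref{eq:dx}.

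The form $e^w\nu\cdot\mathrm{d}\mathbf x=\mathrm{d}t-(t\dd w+n\dd\theta)$ is closed, since $t_\theta=n_w$. A primitive defines $u\in C^1(\mathcal R)$ with $\nabla u=e^w\nu$. Inverting \eqref{eq:dx} gives \eqref{eq:hess}, so that $\Delta_\infty u=0$ off the axis.

No smooth function touches $u$ from above on the axis, because $\partial_{22}u\to+\infty$ there. Along the axis, $\nabla u=e^we_1$ and $w$ decreases with $x_1$, so $u(\cdot,0)$ is concave. Any smooth $\varphi$ touching $u$ from below on the axis therefore satisfies $\Delta_\infty\varphi\le0$ at the contact point. Thus $u$ is a viscosity solution.
\end{proof}

\begin{proposition}[Sub-solution]\label{pro:sub}
There is a universal constant $c_0>0$ with the following property. Let $L$ be large and $10L\le M\le c_0\log(1/\eps)$, where $\eps=1/(p-2)$. Set $\mathcal O:=\{x\in\mathcal R:|x_1-M|<L,\ s<L\}$. Then every $v\in C(\overline{\mathcal O})$ that is $p$-harmonic in $\mathcal O$ satisfies
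\[
\|v-u\|_{L^\infty(\mathcal O)}\ge\frac{\eps L\log L}{128}.
\]
Moreover, $\mathcal O$ lies in the disc of centre $(M,0)$ and radius $2L$.
\end{proposition}

\begin{proof}
Each point of $\mathcal O$ is within arc length $2L$ of the starting point of its curve. Hence $e^{-2M}\le\rho\le e^{-M/2}$ and $|x_2|\le2L\rho\,\xi_1\le e^{-M/3}$ in $\mathcal O$. This proves the last claim.

Let $\beta=\log L/(16L)$. Define $Z\in C^1([0,\infty))$ by $Z=0$ on $[0,1]$ and $Z'(s)=\beta(s-1)-\frac18\log s$ for $s\ge1$. By concavity of the logarithm, $Z'(s)\le-\frac1{16}\log s$ on $[1,L]$. Thus $Z\le0$ on $[0,L]$ and $Z(L)\le-\beta L^2/4$. The function
\[
\varphi:=Z(s)+\frac\beta4\big(L^2-(x_1-M)^2\big)
\]
therefore satisfies $\varphi\le0$ on $\partial\mathcal O$, while $\varphi(M,0)=L\log L/64$.

Off the axis, \eqref{eq:hess} shows that the linearisation of $\Delta_\infty$ at $u$ is $|\nabla u|^2\cL_0$, where
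\[
\cL_0h:=\nu\cdot\nabla^2h\,\nu+2\,\frac\rho j\,\nu^\perp\cdot\nabla h .
\]
Since $\cL_0\,\partial_iu=0$, this operator acts on functions of $(w,\theta)$ as $(\rho/j)^2(\partial_{\theta\theta}+\partial_w)$. Using \eqref{eq:J}, we find in $\mathcal O$
\[
\cL_0[Z(s)]=\frac{J^2}{j^2}\Big(Z''+\frac{Z'}{J^2}\Big),\qquad \Delta u\ge\frac{J^2}{j^2}\,\frac1{2s},\qquad \cL_0\big[(x_1-M)^2\big]\le2+8L\rho^2\le\frac52 .
\]
For $s>1$, the bound $|J|\ge s$ gives $Z''+Z'/J^2\ge\beta-1/(4s)$. For $s<1$, the same inequality holds because $\beta\le1/4$. Hence
\[
\cL_0\varphi+\tfrac12\Delta u\ge\beta/4\qquad\text{in }\mathcal O\cap\{s\ne0,1\}.
\]

On this set, the first and second derivatives of $\varphi$ are bounded by $e^{CM}$. Indeed, $Z(s)$ vanishes for $s\le1$. For $1\le s\le L$, the derivatives of $s$ and $\mathbf x$ in $(w,\theta)$ up to order two are bounded by $e^{CM}$, and the Jacobian $(j/\rho)^2$ is at least $1$. We also have $|\nabla^2u|\le C(1+\Delta u)$ by \eqref{eq:hess}. For $\underline u:=u+\eps\varphi$, it follows that
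\begin{align*}
\Delta_\infty\underline u+\eps|\nabla\underline u|^2\Delta\underline u
&\ge\eps|\nabla u|^2(\cL_0\varphi+\Delta u)-\eps^2e^{CM}(1+\Delta u)\\
&\ge\eps\Big(\frac\beta4+\frac{\Delta u}2\Big)-\eps^2e^{CM}(1+\Delta u)\ \ge\ 0,
\end{align*}
provided that $c_0$ is small enough.

The field $|\nabla\underline u|^{p-2}\nabla\underline u$ is continuous, and its divergence is non-negative off three smooth curves. Hence $\underline u$ is a weak sub-solution of the $p$-Laplace equation in $\mathcal O$. Let $E=\|v-u\|_{L^\infty(\mathcal O)}$. Then $\underline u\le v+E$ on $\partial\mathcal O$, and so in $\mathcal O$ by comparison. Evaluating at $(M,0)$ gives $\eps\varphi(M,0)\le2E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $B(x_*,r_*)\subset\Omega$, and set
\[
M=c_0\log(1/\eps),\qquad \lambda=\frac M{20\,\mathrm{diam}(\Omega)},\qquad L=\frac{\lambda r_*}3 .
\]
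The map $\Pi(x)=(M,0)+\lambda(x-x_*)$ sends $\overline\Omega$ into the interior of $\mathcal R$, and $\Pi(\Omega)$ contains $\overline{\mathcal O}$. On the convex set $\mathcal R$, we have $1\le|\nabla u|\le2$. Hence $(2\lambda)^{-1}u\circ\Pi$ extends to a $1$-Lipschitz function $g$ on $\R^2$. By uniqueness for \eqref{eq:inf}, $u_\infty=g$ in $\Omega$, and $|\nabla u_\infty|\ge1/2$. Proposition \ref{pro:sub}, applied to $v=2\lambda\,u_p\circ\Pi^{-1}$, gives
\[
\|u_p-u_\infty\|_{L^\infty(\Omega)}\ge\frac{r_*}{768}\,\eps\log L .
\]
Since $\log L\sim\log\log p$ as $p\to\infty$, the proof is complete.
\end{proof}

\begin{rem}[A single datum for all $p$]\label{rem:fixed}
For each large integer $M$, take $L=M/10$. Shrink $\mathcal O$ and the graph of $u$ by the factor $1/M$, and translate them by $e_2/M$. The resulting sets have thickness $O(e^{-M/3})$, and consecutive ones are at a distance of order $M^{-2}$. On each of them the rescaled solution is $2$-Lipschitz, and it equals $x_1+O(e^{-M/3})$ after a constant is subtracted. These solutions therefore define one Lipschitz function $g$ on the union $\Omega$ of the sets, which we extend to $\R^2$. Applying Proposition \ref{pro:sub} with $M=\lfloor c_0\log(1/\eps)\rfloor$ gives $\|u_p-u_\infty\|_{L^\infty(\Omega)}\ge c\,p^{-1}\log\log p$ for all large $p$.
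\end{rem}

\begin{thebibliography}{BBM26}

\bibitem[Ale87]{Ale} G. Alessandrini. Critical points of solutions to the $p$-Laplace equation in dimension two. \emph{Boll. Un. Mat. Ital. A} (7) 1 (1987).

\bibitem[Aro67]{Aro67} G. Aronsson. Extension of functions satisfying Lipschitz conditions. \emph{Ark. Mat.} 6 (1967).

\bibitem[Aro84]{Aro84} G. Aronsson. On certain singular solutions of the partial differential equation $u_x^2u_{xx}+2u_xu_yu_{xy}+u_y^2u_{yy}=0$. \emph{Manuscripta Math.} 47 (1984).

\bibitem[Aro86]{Aro86} G. Aronsson. Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$. \emph{Manuscripta Math.} 56 (1986).

\bibitem[BBM26]{BBM} F. Bozorgnia, M. Bayrami-Aminlouee and K. Mamayusupov. A quantitative convergence rate for torsional creep to the distance function as $p$ tends to infinity. arXiv:2609.06534 (2026).

\bibitem[BDM89]{BDM} T. Bhattacharya, E. DiBenedetto and J. Manfredi. Limits as $p\to\infty$ of $\Delta_pu_p=f$ and related extremal problems. \emph{Rend. Sem. Mat. Univ. Politec. Torino}, special issue (1989).

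\bibitem[Bun23]{Bun} L. Bungert. The convergence rate of $p$-harmonic to infinity-harmonic functions. \emph{Comm. Partial Differential Equations} 48 (2023). arXiv:2302.08462.

\bibitem[CD25]{CD} L.-P. Chaintron and S. Daudin. Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton--Jacobi equations. arXiv preprint (2025).

\bibitem[CG25]{CG} M. Cirant and A. Goffi. Convergence rates for the vanishing viscosity approximation of Hamilton--Jacobi equations: the convex case. arXiv preprint (2025).

\bibitem[ES08]{ESav} L. C. Evans and O. Savin. $C^{1,\alpha}$ regularity for infinity harmonic functions in two dimensions. \emph{Calc. Var. Partial Differential Equations} 32 (2008).

\bibitem[ES11]{ESma} L. C. Evans and C. K. Smart. Adjoint methods for the infinity Laplacian partial differential equation. \emph{Arch. Ration. Mech. Anal.} 201 (2011).

\bibitem[Eva10]{Eva} L. C. Evans. Adjoint and compensated compactness methods for Hamilton--Jacobi PDE. \emph{Arch. Ration. Mech. Anal.} 197 (2010).

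\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem[Jen93]{Jen} R. Jensen. Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient. \emph{Arch. Ration. Mech. Anal.} 123 (1993).

\bibitem[KZZ19]{KZZ} H. Koch, Y. R.-Y. Zhang and Y. Zhou. An asymptotic sharp Sobolev regularity for planar infinity harmonic functions. \emph{J. Math. Pures Appl.} 132 (2019). arXiv:1806.01982.

\bibitem[Lin16]{Lin} P. Lindqvist. \emph{Notes on the Infinity Laplace Equation}. Springer, 2016.

\bibitem[Man88]{Man} J. J. Manfredi. $p$-harmonic functions in the plane. \emph{Proc. Amer. Math. Soc.} 103 (1988).

\bibitem[Sav05]{Sav} O. Savin. $C^1$ regularity for infinity harmonic functions in two dimensions. \emph{Arch. Ration. Mech. Anal.} 176 (2005).

\bibitem[Xu26]{Xu} K. Xu. Infinity-harmonic functions and inverse mean curvature flow clusters. arXiv:2607.06698 (2026).

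\end{thebibliography}

\end{document}
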